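\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Mp}{\widetilde{\mathrm{Sp}}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\ellsum}[1]{\sum_{#1}^{\mathrm{ell}}}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[subsection]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
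\newtheorem{definition}[proposition]{Definition}
\newtheorem{hypothesis}[proposition]{Hypothesis}

\title{A short proof of the weighted fundamental lemma\\ for the metaplectic group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of W.-W. Li's weighted fundamental lemma for the metaplectic group. The assumptions are his: the residual characteristic is large, and the non-standard weighted fundamental lemma holds on Lie algebras. Once the weights are normalized by coroot lattices, the identity has no coefficients. A single descent formula expands both of its sides, and it remains to compare two lists of roots.
\end{abstract}

\tableofcontents

\section{Introduction}

Stabilizing the trace formula for Weil's metaplectic covering $\tilde G$ of $G=\Sp(W)$ requires, at almost all places, an identity between unramified weighted orbital integrals. It is the counterpart of Arthur's weighted fundamental lemma \cite[Conjecture 5.1]{Ar02}. Li stated and proved it in \cite{Li12}, using the endoscopic theory of \cite{Li11}, and it enters the stabilization carried out in \cite{Li21}. We give a shorter proof of his theorem. The statement is unchanged, and so is its hypothesis, the non-standard weighted fundamental lemma on Lie algebras.

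Let $M=\prod_{i\in I}\GL(n_i)\times\Sp(2m)$ be a Levi subgroup of $G$, and let
\[ M^!=\prod_{i\in I}\GL(n_i)\times\SO(2m'+1)\times\SO(2m''+1),\qquad m'+m''=m, \]
be an elliptic endoscopic group of $\tilde M$. A family of signs $t\in\{\pm1\}^I$ distributes the linear factors between the two orthogonal ones. This gives an elliptic endoscopic group $G^![t]$ of $\tilde G$ with Levi subgroup $M^!$. The signs also define a central translation $\gamma\mapsto\gamma[t]$ of $M^!(F)$. Li's theorem (Theorem \ref{thm:main} below) expresses the endoscopic weighted orbital integral of the unit through Arthur's stabilized functions:
\[ r^{\tilde G}_{M^!,K}(\gamma)=\sum_{t\in\{\pm1\}^I} i_{M^!}(\tilde G,G^![t])\,s^{G^![t]}_{M^!}(\gamma[t]). \]

\paragraph{Methodology}
Like Li, and like Waldspurger in the twisted case \cite{Wa09a}, we pass to Lie algebras by the topological Jordan decomposition. Li then parametrizes the centralizers, matches their endoscopic data with Arthur's construction, relates three sets of indices, and compares the coefficients by a computation in the centres of dual groups \cite[\S\S6--8]{Li12}. We replace these steps by three observations.
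\begin{itemize}
\item For every pair consisting of a group $H$ and a Levi subgroup $R$, give covolume one to the image of the coroot lattice in $\fa^H_R$. Then the coefficients of the standard, non-standard and metaplectic lemmas all become $1$. The coefficient in Arthur's descent formula becomes the degree of an isogeny of complex tori, and it disappears when a sum is pulled back along this isogeny.
\item The resulting formula, Proposition \ref{prop:descent}, applies to symplectic and orthogonal groups alike. It therefore expands both sides of the theorem. In particular we do not need Waldspurger's descent theorem for stabilized functions \cite[6.4]{Wa09a}; the relevant case follows in a few lines.
\item All the groups attached to a given $\gamma$ share one maximal torus. They can be compared root by root, with no classification of their endoscopic data.
\end{itemize}

The deep inputs are the two weighted fundamental lemmas on Lie algebras (\S\ref{sec:lie}) and the descent of the metaplectic transfer factor from \cite{Li11} (Theorem \ref{thm:factor}). We use them in the same form as \cite{Li12}, and we use no result proved in \cite{Li12} itself. Chaudouard and Laumon \cite{CL10,CL12} proved the standard lemma for split data in equal characteristic, and Waldspurger \cite{Wa09b} showed how to change the characteristic. A recent manuscript of Halleck-Dub\'e \cite{HD26} treats all unramified data, and also the non-standard lemma, in equal characteristic. We keep the non-standard lemma as a hypothesis, so that the statement is exactly Li's.

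The individual devices have precedents. The description of an endoscopic group by a torus and an element of its dual is Langlands'. Covolumes of coroot lattices occur throughout Arthur's theory of weights, and lattice points replace volumes in \cite{CL10}. Summation along a map between centres of dual groups appears in \cite{Ar99}, \cite{Wa09a} and \cite[\S7.4]{Li12}. Our contribution is to combine them so that no coefficients are left to compare.

\paragraph{Organization of this article}
Conventions are fixed in \S\ref{sec:notation}. In \S\ref{sec:integrals} we state the theorem and normalize the measures. The results on Lie algebras are recalled in \S\ref{sec:lie}. In \S\ref{sec:descent} we prove the descent formula and apply it to each side. The comparison in \S\ref{sec:comparison} completes the proof.

\section{Notations and conventions}\label{sec:notation}

\paragraph{The local field}
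Let $F$ be a finite extension of $\Q_p$, with ring of integers $\mathfrak o$ and absolute Galois group $\Gamma$. As in \cite{Li12}, we assume that $p$ is odd and satisfies the bound \cite[4.4 (H1)]{Wa08} for $G$. In the groups below, a compact element then has a unique topological Jordan decomposition $\eta\exp X$. Here $\eta$, the \emph{$p'$-part}, has finite order prime to $p$, and $X$ is topologically nilpotent and fixed by $\eta$. A compact subgroup containing the element contains both factors.

\paragraph{Reductive groups}
Let $H$ be a connected reductive $F$-group. We write $H^\eta$ for the centralizer of $\eta$, $H_\eta$ for its identity component, and $A_H$ for the maximal split central torus. Put $\fa_H=\mathrm{Hom}(X^*(H)_F,\R)$. For a Levi subgroup $R$, let $\cL^H(R)$ be the set of Levi subgroups containing it, and put
\[ \fa^H_R=\ker(\fa_R\to\fa_H),\qquad \cZ^H_R=Z_{\hat R}^\Gamma/Z_{\hat H}^\Gamma . \]
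We say that $R$ is in good position relative to a hyperspecial subgroup $K$ if $A_R$ extends to a split torus of the corresponding $\mathfrak o$-model of $H$. Odd orthogonal groups are always split.

\paragraph{Root systems on a fixed torus}
Let $T$ be an $F$-torus, and give $\hat T=X^*(T)\otimes\C^\times$ the Galois action coming from $T$. By a \emph{root system on $T$} we mean a $\Gamma$-stable reduced root datum on $X^*(T)$. It is the root datum of a quasi-split group with maximal torus $T$. This group is unique up to isomorphism, and the embedding of $T$ is unique up to stable conjugacy \cite[\S2]{Ko82}. We call the root system unramified if the group is. A quasi-split group is unramified if and only if any one of its Levi subgroups is.

For a root system $\Phi$ on $T$, and for $\eta\in T(F)$ and $\kappa\in\hat T^\Gamma$, put
\[ \Phi_\eta=\{\alpha\in\Phi:\alpha(\eta)=1\},\qquad \Phi[\kappa]=\{\alpha\in\Phi:\alpha^\vee(\kappa)=1\}. \]
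These two operations commute. Suppose that $T$ is a maximal torus of $H$, with roots $\Phi(H)$. Then $Z_{\hat H}^\Gamma$ is the common kernel of the coroots in $\hat T^\Gamma$, and $\Phi(H)_\eta=\Phi(H_\eta)$. The system $\Phi(H)[\kappa]$ is that of the endoscopic group $H[\kappa]$ attached to $(T,\kappa)$. This group is elliptic when $\fa_{H[\kappa]}=\fa_H$. If $R\supset T$ is a Levi subgroup, the groups $H[\kappa z]$ for $z\in\cZ^H_R$ are those that Arthur's construction \cite{Ar99} associates with the datum $R[\kappa]$. Each has $R[\kappa]$ as a Levi subgroup.

Let $\bar\alpha$ be the image of $\alpha^\vee$ in $\fa_R$. The map $L\mapsto\fa^L_R$ is a bijection from $\cL^H(R)$ onto the set of subspaces of $\fa_R$ spanned by vectors $\bar\alpha$, and
\begin{equation}\label{eq:levi}
\Phi(L)=\{\alpha\in\Phi(H):\bar\alpha\in\fa^L_R\}.
\end{equation}
If $R[\kappa]$ is elliptic for $R$, then $L[\kappa z]$ is elliptic for $L$ exactly when the $\bar\alpha$ with $\alpha\in\Phi(L)[\kappa z]$ span $\fa^L_R$.

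\section{Weighted orbital integrals and stabilized functions}\label{sec:integrals}

\subsection{Reductive groups}

Let $H$ be unramified, let $K$ be hyperspecial, and let $R$ be a Levi subgroup in good position. A Haar measure on $\fa^H_R$ determines Arthur's weight $v_R(x)$. This is the volume of the polytope whose vertices are given by the Iwasawa decompositions of $x$ along the parabolic subgroups with Levi component $R$. Give volume one to $K$, and to the integral points of the connected canonical model of each torus. For $\delta\in R(F)$ strongly regular in $H$, put
\[ r^H_R(\delta)=|D^H(\delta)|^{1/2}\int_{H_\delta(F)\backslash H(F)}\mathbf 1_K(x^{-1}\delta x)\,v_R(x)\,dx, \]
where $D^H$ is the Weyl discriminant. For $X\in\mathfrak r(F)$ regular in $H$, define $r^H_R(X)$ in the same way, using the hyperspecial lattice.

For two pairs $(H,R)$ and $(H',R')$ on the same torus, write
\[ i_{R'}(H,H')=\frac{[Z_{\hat R'}^\Gamma:Z_{\hat R}^\Gamma]}{[Z_{\hat H'}^\Gamma:Z_{\hat H}^\Gamma]} \]
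whenever these indices are defined and finite. The stabilized functions \cite{Ar02,Wa09a} are defined, by induction on $\dim H$, by
\begin{equation}\label{eq:def}
\sum_{X\sim Y}r^H_R(X)=\ellsum{z\in\cZ^H_R}i_R(H,H[z])\,s^{H[z]}_R(Y).
\end{equation}
On the left, $X$ runs over the $R(F)$-classes in the stable class of $Y$. The superscript ``ell'' retains only the finitely many $z$ that give an elliptic endoscopic group.

The same recursion defines $s^H_R(\gamma)$ for strongly regular group elements. We need it only when $H$ is a product of odd orthogonal groups. In that case the elliptic groups $H[z]$ are again such products.

The functions $s^H_R$ are stably invariant and independent of $K$. They therefore depend only on the root systems of $H$ and $R$ on the centralizing torus, on the element of this torus or of its Lie algebra, and on the measure. The recursion shows that they are proportional to the measure and multiplicative under direct products. We put $s^H_R=0$ if $H$ is quasi-split and ramified.

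\subsection{Statement of the weighted fundamental lemma}

Let $W$ be a symplectic space of dimension $2n$ and $G=\Sp(W)$. Let $\tilde G$ be the metaplectic covering with kernel $\mu_8$ attached to an additive character of conductor $\mathfrak o$. Fix a Levi subgroup $M=\prod_{i\in I}\GL(n_i)\times\Sp(W^\flat)$, with $\dim W^\flat=2m$. The Schr\"odinger model identifies $\tilde M$ with $\prod_i\GL(n_i,F)\times\Mp(W^\flat)$.

Let $K$ be the stabilizer of a self-dual lattice adapted to the decomposition of $W$ that defines $M$. The covering splits over $K$: one lifts each element so that it fixes the lattice-invariant vector of the Weil representation. That vector is a tensor product of the corresponding vector for $W^\flat$ and of characteristic functions of lattices in the Schr\"odinger models. Hence the splitting over $K\cap M(F)$ is the identity on the linear factors and the lattice splitting on $\Sp(W^\flat)$.

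Let $f_K$ be the function supported on $\mu_8K$ with $f_K(\zeta k)=\zeta^{-1}$. Define $r^{\tilde G}_{\tilde M,K}(\tilde\delta)$ like $r^G_M(\delta)$, with $f_K(x^{-1}\tilde\delta x)$ in place of $\mathbf 1_K(x^{-1}\delta x)$.

Fix $m'+m''=m$, and let $M^!$ be as in the introduction. Semisimple elements $\gamma=((\gamma_i),\gamma',\gamma'')$ of $M^!(F)$ and $\delta=((\delta_i),\delta^\flat)$ of $M(F)$ \emph{correspond} under the following conditions. Each $\delta_i$ is conjugate to $\gamma_i$. After removing one eigenvalue $1$ from each of $\gamma'$ and $\gamma''$, the eigenvalues of $\delta^\flat$ are those of $\gamma'$ together with the negatives of those of $\gamma''$. Every semisimple $\gamma$ corresponds to some $\delta$, and $\gamma$ is called $G$-regular if $\delta$ is regular in $G$. For such $\gamma$, put
\[ r^{\tilde G}_{M^!,K}(\gamma)=\sum_\delta\Delta(\gamma,\tilde\delta)\,r^{\tilde G}_{\tilde M,K}(\tilde\delta). \]
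The sum is over the $M(F)$-classes corresponding to $\gamma$, and $\Delta$ is the transfer factor of \cite{Li11}, evaluated at $((\gamma',\gamma''),\tilde\delta^\flat)$. Each term is independent of the lift $\tilde\delta$ and depends only on the stable class of $\gamma$.

For $t\in\{\pm1\}^I$, put $n'=m'+\sum_{t_i=1}n_i$ and $n''=m''+\sum_{t_i=-1}n_i$, and define
\begin{gather*}
G^![t]=\SO(2n'+1)\times\SO(2n''+1),\qquad \gamma[t]=((t_i\gamma_i),\gamma',\gamma''),\\
i_{M^!}(\tilde G,G^![t])=[Z_{\widehat{M^!}}:(\C^\times)^I]\,\big/\,|Z_{\widehat{G^![t]}}| .
\end{gather*}
The group $M^!$ is a Levi subgroup of $G^![t]$, the factor $\GL(n_i)$ lying in the first or second orthogonal group according as $t_i=1$ or $-1$. The set $\{\pm1\}^I$ is the set $\mathcal E_{M^!}(\tilde G)$ of \cite{Li12}. We use the same measure on $\fa_M=\fa_{M^!}$ in all terms.

\begin{theorem}[Li {\cite[Th\'eor\`eme 4.2.1]{Li12}}]\label{thm:main}
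Assume Hypothesis \ref{hyp:ns}. For every $G$-regular $\gamma\in M^!(F)$,
\[ r^{\tilde G}_{M^!,K}(\gamma)=\sum_{t\in\{\pm1\}^I}i_{M^!}(\tilde G,G^![t])\,s^{G^![t]}_{M^!}(\gamma[t]). \]
\end{theorem}

\subsection{Normalization of the measures}

\begin{definition}
Let $\Lambda^H_R\subset\fa^H_R$ be the lattice generated by the $\bar\alpha$ for $\alpha\in\Phi(H)$. The \emph{normalized measure} on $\fa^H_R$ gives it covolume one. Boldface letters $\br$ and $\bs$ denote the functions $r$ and $s$ computed with the normalized measure of their own pair $(H,R)$. For the metaplectic integrals we use the pair $(G,M)$.
\end{definition}

\begin{lemma}\label{lem:lattice}
Let $(H,R)$ and $(H',R')$ be pairs on the same torus. Suppose that the coroots of $H'$ and $R'$ are integral multiples of coroots of $H$ and $R$ respectively. Suppose also that the natural map $\pi:\fa^{H'}_{R'}\to\fa^H_R$ is bijective, and put $d=[\Lambda^H_R:\pi\Lambda^{H'}_{R'}]$.
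\begin{enumerate}
\item The Jacobian of $\pi$ for the normalized measures is $d$.
\item The natural map $\cZ^H_R\to\cZ^{H'}_{R'}$ is surjective, and its kernel has order $d$.
\item If $\fa_{R'}=\fa_R$, then $i_{R'}(H,H')=1/d$. Hence $i_{R'}(H,H')\,s^{H'}_{R'}$, computed with the normalized measure of $(H,R)$, equals $\bs^{H'}_{R'}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is the definition of the measures.

The coroots of $H$ are characters of $\cZ^H_R$ with trivial common kernel, so they generate its character group. By \cite[Lemma 1.1]{Ar99}, $\cZ^H_R$ is a quotient of the torus $(Z_{\hat R}^\Gamma)^0=X^*(R)_F\otimes\C^\times$. Its character group therefore embeds in $\fa_R$, by $\alpha^\vee\mapsto\bar\alpha$. Thus $\cZ^H_R$ is the torus with character group $\Lambda^H_R$, and likewise for $(H',R')$. The map in (2) is dual to $\pi$, so it is an isogeny of degree $d$.

Under the assumption of (3), the snake lemma shows that $Z_{\hat H'}^\Gamma/Z_{\hat H}^\Gamma\to Z_{\hat R'}^\Gamma/Z_{\hat R}^\Gamma$ is a surjection of finite groups with the same kernel as this isogeny. So $i_{R'}(H,H')=1/d$. Finally, the normalized measure of $(H,R)$ is $d$ times that of $(H',R')$.
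\end{proof}

By part (3), the recursion \eqref{eq:def} becomes, for groups and for Lie algebras,
\begin{equation}\label{eq:defnorm}
\sum_{\delta\sim\gamma}\br^H_R(\delta)=\ellsum{z\in\cZ^H_R}\bs^{H[z]}_R(\gamma).
\end{equation}

The lemma also applies to $(G,M)$ and $(G^![t],M^!)$, once their diagonal tori are identified, because the long coroots of $\SO(2n+1)$ are twice the short coroots of $\Sp(2n)$. Since $Z_{\hat G}=1$ and $Z_{\hat M}=(\C^\times)^I$, the coefficient in Theorem \ref{thm:main} is $i_{M^!}(G,G^![t])$. Both sides of the theorem are proportional to the measure on $\fa_M$. It is therefore equivalent to
\begin{equation}\label{eq:goal}
\br^{\tilde G}_{M^!,K}(\gamma)=\sum_{t\in\{\pm1\}^I}\bs^{G^![t]}_{M^!}(\gamma[t]).
\end{equation}

\section{Endoscopy on Lie algebras}\label{sec:lie}

\subsection{Standard endoscopy}

Transfer factors are taken without the term $\Delta_{IV}$. For an unramified datum, a hyperspecial subgroup singles out a \emph{normalized} factor \cite[4.7]{Wa08}. For a ramified datum we allow any factor. Transfer factors restrict to transfer factors on Levi subgroups, and normalized ones to normalized ones when the Levi subgroup is in good position. For $\kappa=1$ the normalized factor is $1$ on stably conjugate pairs.

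\begin{theorem}\label{thm:wfl}
Let $L$ be unramified, with a hyperspecial subgroup and a Levi subgroup $R$ in good position. Let $T\subset R$ be a maximal torus, and let $Y\in\mathfrak t(F)$ be regular in $L$. Let $\kappa\in\hat T^\Gamma$ be such that $R[\kappa]$ is elliptic for $R$, with transfer factor $\Delta$. If $R[\kappa]$ is unramified and $\Delta$ is normalized, then
\[ \sum_{X\sim Y}\Delta(Y,X)\,r^L_R(X)=\ellsum{z\in\cZ^L_R}i_{R[\kappa]}(L,L[\kappa z])\,s^{L[\kappa z]}_{R[\kappa]}(Y). \]
If $R[\kappa]$ is ramified, the left side is zero.
\end{theorem}

The first assertion is the weighted fundamental lemma on Lie algebras \cite{CL10,CL12,HD26,Wa09b}. The second is the weighted form of a vanishing result of Kottwitz; see \cite[pp.~154--155]{Wa09a}. By Lemma \ref{lem:lattice} and our convention on ramified groups, in both cases
\begin{equation}\label{eq:wfl}
\sum_{X\sim Y}\Delta(Y,X)\,\br^L_R(X)=\ellsum{z\in\cZ^L_R}\bs^{L[\kappa z]}_{R[\kappa]}(Y).
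\end{equation}

\subsection{Non-standard endoscopy}

For $k\le n$, consider the groups $H_1=\Sp(2k)$ and $H_2=\SO(2k+1)$, with Levi subgroups
\[ R_1=\prod_j\GL(k_j)\times\Sp(2l),\qquad R_2=\prod_j\GL(k_j)\times\SO(2l+1). \]
Identify their diagonal tori, and use the same measure on $\fa_{R_1}=\fa_{R_2}$. Write $Q(\cdot)$ for the coroot lattice.

\begin{hypothesis}\label{hyp:ns}
Let $Y_1\in\mathfrak r_1(F)$ and $Y_2\in\mathfrak r_2(F)$ be regular in $H_1$ and $H_2$. Suppose that they have the same eigenvalues in each factor, apart from the extra zero in $\mathfrak{so}(2l+1)$. Then
\[ s^{H_1}_{R_1}(Y_1)=\frac{[Q(R_1):Q(R_2)]}{[Q(H_1):Q(H_2)]}\;s^{H_2}_{R_2}(Y_2). \]
\end{hypothesis}

This is a special case of the non-standard weighted fundamental lemma of \cite[3.7]{Wa09a}, in the form assumed in \cite{Li12}. We have replaced $\mathrm{Spin}(2k+1)$ by $\SO(2k+1)$, which does not change the stabilized functions on the Lie algebra \cite[5.7]{Wa09a}.

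The groups are split, so $Q(H_j)/Q(R_j)=\Lambda^{H_j}_{R_j}$. The coefficient is thus $[\Lambda^{H_1}_{R_1}:\Lambda^{H_2}_{R_2}]^{-1}$, and by Lemma \ref{lem:lattice}(1) the hypothesis reads
\begin{equation}\label{eq:ns}
\bs^{H_1}_{R_1}(Y_1)=\bs^{H_2}_{R_2}(Y_2).
\end{equation}

\section{Descent of orbital integrals}\label{sec:descent}

In \S\S\ref{sec:classes}--\ref{sec:stable}, $H$ is either a symplectic group or a product of odd orthogonal groups, so that $\fa_H=0$. We let $K$ be a hyperspecial subgroup and $M$ a Levi subgroup in good position, and we put $K^M=K\cap M(F)$.

\subsection{Conjugacy classes}\label{sec:classes}

The facts in this subsection are standard; compare \cite[\S5]{Wa08}.

\begin{lemma}\label{lem:kottwitz}
Let $\eta\in K^M$ have finite order prime to $p$. Then $H_\eta$ is unramified, $K_\eta=K\cap H_\eta(F)$ is hyperspecial, and $M_\eta$ is in good position. Suppose that $x\in H(\bar F)$ satisfies $x^{-1}\eta x\in K$ and $x\sigma(x)^{-1}\in H_\eta(\bar F)$ for all $\sigma\in\Gamma$. Then $x\in H_\eta(\bar F)K$. The same holds with $(M,K^M)$ in place of $(H,K)$.
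\end{lemma}

\begin{proof}
For each root $\alpha$, the number $1-\alpha(\eta)$ is zero or a unit. By \cite[Proposition 7.1]{Ko86}, $H_\eta$ is then unramified, $K_\eta$ is hyperspecial, and the stable conjugates of $\eta$ in $K$ are $K$-conjugate. The group $M_\eta$ is the centralizer in $H_\eta$ of the integral split torus $A_M$, so it is in good position.

We get $x\in H^\eta(\bar F)K$, and it remains to see that $K$ meets every component of $H^\eta$. Semisimple centralizers in linear and symplectic groups are connected. In an odd orthogonal group there is a second component only if the $(-1)$-eigenspace of $\eta$ is nonzero. Up to scaling the form, $K$ stabilizes a self-dual lattice. Since $\eta$ has order prime to $p$, the eigenspace meets this lattice in a self-dual lattice, which contains a vector of unit length. The negative of the reflection in this vector lies in $K$ and in the second component. The same argument applies to $M$.
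\end{proof}

\begin{lemma}\label{lem:classes}
Let $\delta_0=\eta\exp Y\in M(F)$ be compact and strongly regular in $H$, with centralizer $T$.
\begin{enumerate}
\item If $\Phi(M)_\eta$ is ramified, then $r^H_M$ vanishes on the stable class of $\delta_0$ in $M(F)$. Otherwise some element of this stable class has its $p'$-part in $K^M$.
\item Suppose that $\eta\in K^M$. Let $\cX$ be the set of $M_\eta(F)$-classes in the stable class of $Y$ in $\mathfrak m_\eta(F)$. Then $X\mapsto\eta\exp X$ injects $\cX$ into the set of $M(F)$-classes in the stable class of $\delta_0$. Its image contains every class whose $H(F)$-orbit meets $K$.
\end{enumerate}
\end{lemma}

\begin{proof}
If the $H(F)$-orbit of an element of $M(F)$ meets $K$, the Iwasawa decomposition shows that its $M(F)$-orbit meets $K^M$. With Lemma \ref{lem:kottwitz}, this proves the first assertion of (1).

For the second, use \cite[\S\S2--3]{Ko82} to replace $\delta_0$ by a stable conjugate for which $M_\eta$ is quasi-split, hence unramified. Then $\eta$ lies in an unramified maximal torus of $M_\eta$. By Lang's theorem, this torus is stably conjugate in $M$ to a maximal torus of the $\mathfrak o$-model of $M$. The image $\eta_1$ of $\eta$ in the latter torus has finite order, so $\eta_1\in K^M$. The inner form $M_{\eta_1}$ of $M_\eta$ is quasi-split, so $T$ transfers to it. The image of $\delta_0$ is the required element.

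In (2), the two sets of classes are the kernels of the maps from $H^1(F,T)$ to $H^1(F,M_\eta)$ and to $H^1(F,M)$, and our map is the inclusion. A class whose $H(F)$-orbit meets $K$ contains an element $x^{-1}\delta_0x\in K^M$, with $x\in M(\bar F)$. Then $x\sigma(x)^{-1}\in T(\bar F)$ and $x^{-1}\eta x\in K^M$. Lemma \ref{lem:kottwitz} gives $x\in M_\eta(\bar F)K^M$, so the class comes from $\cX$.
\end{proof}

\subsection{The descent formula}\label{sec:formula}

Fix a maximal torus $T\subset M$ and an element $Y\in\mathfrak t(F)$. Consider a root system $\Psi$ on $T$ whose roots and coroots are multiples of those of $H$, and for which $Y$ is regular. Let $H_\Psi$ be its quasi-split group, and let $R_\Psi$ be the centralizer of $A_M$ in $H_\Psi$. The map $\fa_T\to\fa_M$ factors through $\fa_R$ for every group $R$ of this kind that centralizes $A_M$. We call a pair $(L,R)$ \emph{transverse} if the induced map $\pi:\fa^L_R\to\fa_M$ is bijective.

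\begin{definition}
Put
\[ S(\Psi)=\sum_{\substack{L\in\cL^{H_\Psi}(R_\Psi)\\ (L,R_\Psi)\text{ transverse}}}\bs^L_{R_\Psi}(Y). \]
\end{definition}

Note that $S(\Psi)=0$ if $R_\Psi$ is ramified. It is also zero if the images of the coroots of $\Psi$ do not span $\fa_M$.

We recall the usual descent of weighted orbital integrals.

\begin{lemma}[Arthur; see {\cite[4.4]{Wa09a}}]\label{lem:arthur}
Let $\eta\in K^M$ have finite order prime to $p$, and let $R$ be a Levi subgroup of $M_\eta$ in good position relative to $K_\eta$. Let $X\in\mathfrak r(F)$ be topologically nilpotent, with $\eta\exp X$ strongly regular in $H$. Then
\[ r^H_M(\eta\exp X)=\sum_{\substack{L\in\cL^{H_\eta}(R)\\ (L,R)\text{ transverse}}}d(L)\,r^L_R(X), \]
where $d(L)$ is the Jacobian of $\pi:\fa^L_R\to\fa_M$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:kottwitz}, the integrand is supported on $H_\eta(F)K$. The left side is therefore the orbital integral at $X$ of the hyperspecial lattice of $\mathfrak h_\eta(F)$, weighted by $v_M$. For $y\in H_\eta(F)$, the polytope defining $v_M(y)$ is the image under $\pi$ of the polytope defining the weight $v_R(y)$ of $H_\eta$.

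By \cite[\S7 and Appendix]{Ar88}, this image is the union, up to measure zero without overlap, of the images of one face for each transverse $L$. That face belongs to a parabolic subgroup $P_L$ with Levi component $L$, chosen independently of $y$. Hence $v_M(y)=\sum_Ld(L)\,v_R^{P_L}(y)$, where $v_R^{P_L}(y)$ is the volume of the face. The Iwasawa decomposition along $P_L$ turns the integral weighted by $v_R^{P_L}$ into $r^L_R(X)$.
\end{proof}

\begin{proposition}\label{prop:descent}
Let $\eta\in K^M$, $Y$, $T$ and $\cX$ be as in Lemma \ref{lem:classes}(2), and let $\kappa\in\hat T^\Gamma$. Let $\Delta$ be a transfer factor for the endoscopic group $M_\eta[\kappa]$ of $M_\eta$, normalized by $K\cap M_\eta(F)$ if this group is unramified. Then
\[ \sum_{X\in\cX}\Delta(Y,X)\,\br^H_M(\eta\exp X)=\sum_{z\in\cZ^H_M}S\bigl(\Phi(H)_\eta[\kappa z]\bigr), \]
and only finitely many terms on the right are nonzero.
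\end{proposition}

\begin{proof}
Write $\Psi_z=\Phi(H)_\eta[\kappa z]$. The coroots of $M$ are trivial on $z$, so $R_{\Psi_z}=M_\eta[\kappa]$ for every $z$. Let $A=A_{M_\eta[\kappa]}$, a subtorus of $T$ containing $A_M$, and let $R$ be its centralizer in $H_\eta$. Then $T\subset R\subset M_\eta$ and $R[\kappa]=M_\eta[\kappa]$. Moreover $A\subset A_R\subset A_{R[\kappa]}=A$, so $R[\kappa]$ is elliptic for $R$.

After conjugating $Y$ by $M_\eta(F)$, we may assume that $R$ is in good position. As $R$ is a Levi subgroup, the map $H^1(F,R)\to H^1(F,M_\eta)$ is injective. Hence $\cX$ is also the set of $R(F)$-classes in the stable class of $Y$ in $\mathfrak r(F)$. By Lemma \ref{lem:arthur} and \eqref{eq:wfl}, the left side of the proposition equals
\[ \sum_{L\text{ transverse}}d(L)\ellsum{z\in\cZ^L_R}\bs^{L[\kappa z]}_{R[\kappa]}(Y). \]
Apply Lemma \ref{lem:lattice} to $(H,M)$ and $(L,R)$. The map $\cZ^H_M\to\cZ^L_R$ is surjective, and its fibres have $d(L)$ elements. So the expression is the finite sum
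\[ \sum_{z\in\cZ^H_M}\ \sum_{\substack{L\text{ transverse}\\ L[\kappa z]\text{ elliptic}}}\bs^{L[\kappa z]}_{R[\kappa]}(Y). \]

Fix $z$. By \eqref{eq:levi} and the criterion following it, the groups $L$ in the inner sum correspond, through $V=\fa^L_R$, to the subspaces $V\subset\fa_R$ that are spanned by vectors $\bar\alpha$ with $\alpha\in\Psi_z$ and that map bijectively onto $\fa_M$. The roots of $L[\kappa z]$ are the $\alpha\in\Psi_z$ with $\bar\alpha\in V$. Now apply \eqref{eq:levi} to $H_{\Psi_z}$, noting that $\fa_{R_{\Psi_z}}=\fa_R$. The same subspaces, with the same root systems, index the terms of $S(\Psi_z)$. The inner sum is therefore $S(\Psi_z)$.
\end{proof}

\subsection{Descent of the stabilized functions}\label{sec:stable}

The next statement is the case of \cite[6.1, 6.4]{Wa09a} that we need, written with normalized measures.

\begin{corollary}\label{cor:stable}
Let $H$ be a product of odd orthogonal groups, and let $\gamma\in M(F)$ be strongly regular in $H$, with centralizer $T$. If $\gamma$ is not compact, then $\bs^H_M(\gamma)=0$. If it is compact, with decomposition $\gamma=\epsilon\exp Y$, then
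\[ \bs^H_M(\gamma)=S\bigl(\Phi(H)_\epsilon\bigr). \]
\end{corollary}

\begin{proof}
We use induction on $\dim H$. If $\gamma$ is not compact, the left side of \eqref{eq:defnorm} vanishes, which gives the first assertion. If $\gamma$ is compact, we claim that
\[ \sum_{\delta\sim\gamma}\br^H_M(\delta)=\sum_{z\in\cZ^H_M}S\bigl(\Phi(H)_\epsilon[z]\bigr). \]
When $\Phi(M)_\epsilon$ is ramified, both sides vanish. Otherwise Lemma \ref{lem:classes} lets us assume that $\epsilon\in K^M$ and sum over $\cX$. The claim is then Proposition \ref{prop:descent} with $\kappa=1$.

If $H[z]$ is not elliptic, its coroots do not span $\fa_M$, and the term of index $z$ is zero. If $H[z]$ is elliptic and $z\ne1$, that term is $S(\Phi(H[z])_\epsilon)=\bs^{H[z]}_M(\gamma)$ by induction. Comparison with \eqref{eq:defnorm} identifies the remaining terms, those of index $1$.
\end{proof}

\subsection{Descent of the endoscopic weighted orbital integral}\label{sec:meta}

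We return to the setting of Theorem \ref{thm:main}. If $\gamma$ is not compact, both sides of \eqref{eq:goal} vanish. Assume from now on that it is compact, and write $\gamma=\epsilon\exp Y$. We may replace $\gamma$ by a stable conjugate. As in the proof of Lemma \ref{lem:classes}(1), we arrange that $M^!_\epsilon$ is quasi-split, and that $\epsilon$ lies in a hyperspecial subgroup if $M^!_\epsilon$ is unramified.

Let $T=M^!_\gamma$. The group $X^*(T)$ has the usual basis $e_1,\dots,e_n$. Its indices fall into subsets $J_i$ ($i\in I$), $J'$ and $J''$, one for each factor of $M^!$. The Galois group permutes the $e_a$ within each $J_i$, and permutes them up to sign within $J'$ and within $J''$. For $t\in(\C^\times)^I$, define $\theta(t)\in\hat T^\Gamma\subset(\C^\times)^n$ by
\[ \theta(t)_a=t_i\quad(a\in J_i),\qquad \theta(t)_a=1\quad(a\in J'),\qquad \theta(t)_a=-1\quad(a\in J''). \]
When $t\in\{\pm1\}^I$, we also regard this vector of signs as an element of $T(F)$.

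Choose $\delta_0\in M(F)$ corresponding to $\gamma$. Matching eigenvalues identifies its centralizer with $T$ over $F$, in such a way that $\delta_0=\theta(1)\gamma$. Since $p$ is odd, $\delta_0=\eta\exp Y$ with $\eta=\theta(1)\epsilon$. The group $M_\eta$ is a product of linear, unitary and symplectic groups defined by unramified extensions, because the eigenvalues of $\eta$ are roots of unity of order prime to $p$. By Lemma \ref{lem:classes}(1), we may choose $\delta_0$ so that $\eta\in K^M$. Put
\[ \sB=\{\pm e_a\pm e_b\ (a\neq b),\ \pm e_a\},\qquad \sC=\{\pm e_a\pm e_b\ (a\neq b),\ \pm2e_a\}. \]
For $t\in\{\pm1\}^I$ we then have
\begin{equation}\label{eq:dictionary}
\Phi(G)=\sC,\qquad \Phi(G^![t])=\sB[\theta(t)],\qquad \gamma[t]=\theta(t)\eta\exp Y.
\end{equation}
The element $\gamma[t]$ is strongly regular in $G^![t]$. Indeed, the Weyl group of $G^![t]$ fixes $\theta(t)$ and acts freely on the orbit of $\delta_0$.

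Write $\eta_a=e_a(\eta)$. Define $u\in\hat T^\Gamma$ by $u_a=-1$ if $\eta_a=-1$, and $u_a=1$ otherwise. Let $\tilde\eta$ be the lift of $\eta$ given by the splitting over $K$. For topologically nilpotent $X$, we also write $\exp X$ for the unique topologically unipotent lift.

\begin{theorem}[Li {\cite[7.23]{Li11}}]\label{thm:factor}
Let $\kappa=u\,\theta(1)$. There is a transfer factor $\Delta$ for the endoscopic group $M_\eta[\kappa]$ of $M_\eta$ such that
\[ \Delta(\gamma,\tilde\eta\exp X)=\Delta(Y,X)\qquad(X\in\cX). \]
If $M_\eta[\kappa]$ is unramified, this factor is the one normalized by $K\cap M_\eta(F)$.
\end{theorem}

Here is the translation from the notation of \cite{Li11}, where $I=\emptyset$. One has $M_\eta=U\times\Sp(W_+)\times\Sp(W_-)$, where $W_\pm$ are the $(\pm1)$-eigenspaces of $\eta$ and $U$ is a product of unitary and linear groups. Let $V'_\pm$ and $V''_\pm$ be the $(\pm1)$-eigenspaces of the two components of $\epsilon$. Li's endoscopic datum divides the coordinates of $U$ between $J'$ and $J''$. On $\Sp(W_+)$ and $\Sp(W_-)$ it is, respectively,
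\[ \Sp(\dim V'_+-1)\times\SO(V''_-)\qquad\text{and}\qquad \Sp(\dim V''_+-1)\times\SO(V'_-). \]
This is the datum defined by $\kappa$, because $\kappa_a=\theta(1)_a$ when $\eta_a\ne\pm1$, and $\kappa_a=e_a(\epsilon)$ when $\eta_a=\pm1$. The factors $\GL(n_i)$ change nothing: there $\kappa$ is central in the dual of the centralizer, and both transfer factors are $1$.

\begin{corollary}\label{cor:meta}
We have
\[ \br^{\tilde G}_{M^!,K}(\gamma)=\sum_{t\in(\C^\times)^I}S\bigl(\sC_\eta[u\,\theta(t)]\bigr). \]
\end{corollary}

\begin{proof}
By Lemma \ref{lem:classes}(2), we need only sum over $\tilde\delta=\tilde\eta\exp X$ with $X\in\cX$. Suppose that $x\in G(F)$ and $x^{-1}\delta x\in K$. By Lemma \ref{lem:kottwitz}, $x=yk$ with $y\in G_\eta(F)$ and $k\in K$. Two elements of $\tilde G$ commute if their images do \cite[Chapitre 2, II.5]{MVW87}, so
\[ y^{-1}\tilde\delta y=\tilde\eta\exp(y^{-1}Xy). \]
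Both factors lie in the image of the splitting over $K$, the second because the splitting preserves topological unipotence. Hence $f_K(x^{-1}\tilde\delta x)=1$. It follows that $\br^{\tilde G}_{\tilde M,K}(\tilde\delta)=\br^G_M(\delta)$.

Now apply Theorem \ref{thm:factor} and Proposition \ref{prop:descent}. We have $\cZ^G_M=(\C^\times)^I$, and the product of $\kappa$ with an element $t$ of this torus is $u\,\theta(t)$.
\end{proof}

\section{Comparison of the roots}\label{sec:comparison}

\subsection{The two root systems}

The function $S$ depends on the ambient Levi subgroup only through $A_M\subset T$ and the map $\fa_T\to\fa_M$. These are the same for $M$ and $M^!$, so one function $S$ serves on both sides of \eqref{eq:goal}.

\begin{lemma}\label{lem:compare}
Let $t\in(\C^\times)^I$ and $\theta=\theta(t)$. Then
\[ S\bigl(\sC_\eta[u\theta]\bigr)=\begin{cases}S\bigl(\sB[\theta]_{\theta\eta}\bigr)&\text{if }t\in\{\pm1\}^I,\\ 0&\text{otherwise.}\end{cases} \]
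\end{lemma}

\begin{proof}
Put $E_+=\{a:\eta_a=\theta_a=1\}$ and $E_-=\{a:\eta_a=\theta_a=-1\}$. We have $u_a=u_b$ whenever $\eta_a=\eta_b^{\pm1}$, and $u_a=\eta_a$ whenever $\eta_a=\pm1$. The coroot of $2e_a$ takes the value $u_a\theta_a$ at $u\theta$. So $\sC_\eta[u\theta]$ consists of the roots
\begin{equation}\label{eq:list}
\begin{aligned}
&\lambda e_a+\mu e_b&&\text{with }\lambda,\mu\in\{\pm1\},\ a\ne b,\quad \eta_a^\lambda\eta_b^\mu=1,\quad \theta_a^\lambda\theta_b^\mu=1,\\
&\pm2e_a&&\text{with }a\in E_+\cup E_-.
\end{aligned}
\end{equation}

Suppose that some $t_j$ is different from $\pm1$. Define $f:\C^\times\to\Z$ by $f(t_j)=1$, $f(t_j^{-1})=-1$, and $f=0$ elsewhere. Then $\sum_af(\theta_a)e_a$ is the restriction to $T$ of the nontrivial character $\prod_i\det_i^{f(t_i)}$ of $M$. Since $f(x^{-1})=-f(x)$, it is orthogonal to the coroot of every root in \eqref{eq:list}. These coroots therefore do not span $\fa_M$, and $S(\sC_\eta[u\theta])=0$.

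Suppose now that $t\in\{\pm1\}^I$. The root $\lambda e_a+\mu e_b$ lies in $\sB[\theta]_{\theta\eta}$ under exactly the conditions in \eqref{eq:list}. The root $\pm e_a$ always lies in $\sB[\theta]$, its coroot being divisible by $2$. It is trivial on $\theta\eta$ exactly when $a\in E_+\cup E_-$. Thus $\sC_\eta[u\theta]$ is obtained from $\sB[\theta]_{\theta\eta}$ by doubling the roots $\pm e_a$.

The sets $E_\pm$ are Galois-stable. By \eqref{eq:list}, any two indices in the same set are joined by all four roots $\pm e_a\pm e_b$, and no root joins one of them to an index outside that set. The two quasi-split groups are therefore
\[ H_0\times\Sp(2|E_+|)\times\Sp(2|E_-|)\qquad\text{and}\qquad H_0\times\SO(2|E_+|+1)\times\SO(2|E_-|+1), \]
with the same factor $H_0$. Their coroots differ only by scalars. By \eqref{eq:levi}, the transverse Levi subgroups in the two sums $S$ are indexed by the same subspaces. Two corresponding pairs $(L,R)$ differ only in that at most two factors of the form $(H_1,R_1)$ in Hypothesis \ref{hyp:ns} are replaced by $(H_2,R_2)$. They are evaluated at the same element $Y\in\mathfrak t(F)$. By multiplicativity and \eqref{eq:ns}, the two sums agree term by term.
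\end{proof}

\subsection{End of the proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
It suffices to prove \eqref{eq:goal} for compact $\gamma$. Apply Corollary \ref{cor:meta}, then Lemma \ref{lem:compare}, then Corollary \ref{cor:stable} together with \eqref{eq:dictionary}. This gives
\[ \br^{\tilde G}_{M^!,K}(\gamma)=\sum_{t\in(\C^\times)^I}S\bigl(\sC_\eta[u\,\theta(t)]\bigr)=\sum_{t\in\{\pm1\}^I}S\bigl(\sB[\theta(t)]_{\theta(t)\eta}\bigr)=\sum_{t\in\{\pm1\}^I}\bs^{G^![t]}_{M^!}(\gamma[t]).\qedhere \]
\end{proof}

\end{document}
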